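# The Chorin–Temam projection method has exact order 3/4 for the pressure and the velocity gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the non-incremental projection method with continuous finite elements that need not be inf-sup stable. The best known finite element bounds for the pressure and the velocity gradient have order 1/2 in the time step. For regular solutions on any Lipschitz polygon or polyhedron, we prove order 3/4, a matching lower bound, and a formula for the leading constant. Subtracting the divergence of the computed velocity from the computed pressure gives first order up to the square root of a logarithm, and this logarithm cannot be removed at corners. The Stokes estimates are uniform in time. The order 3/4 and its constant extend to the Navier–Stokes equations.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded connected Lipschitz polygon or polyhedron. Consider

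$$u_t-\nu\Delta u+\nabla p=g,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\qquad \int_\Omega p=0 .$$

Take a shape-regular simplicial mesh of maximal diameter $h$. Let $V_h\subset H^1_0(\Omega)^d$ and $Q_h\subset H^1(\Omega)\cap L^2_0(\Omega)$ be the continuous piecewise polynomials of degrees $k\ge1$ and $l\ge1$. No inf-sup condition is assumed.

Write $t_n=n\tau$ and $Dv^n=(v^n-v^{n-1})/\tau$. For a function of time, $v^n=v(t_n)$. The scheme of de Frutos, García-Archilla and Novo [5] is

$$\begin{aligned}(Du_h^n,\chi)+\nu(\nabla u_h^n,\nabla\chi)+(\nabla p_h^{n-1},\chi)&=(g^n,\chi)&&\forall\chi\in V_h,\\ (\operatorname{div}u_h^n,\psi)+\delta(\nabla p_h^n,\nabla\psi)&=0&&\forall\psi\in Q_h,\end{aligned}\tag{1}$$

for $n\ge1$. For $\delta=\tau$ this is the classical method of Chorin and Temam [3, 17], written in terms of its intermediate velocity.

### Previous results

For the time-discrete classical method, the known orders are 1 for the velocity in $L^2$ and 1/2 for the velocity gradient and the pressure in $L^2$. See Rannacher [14], Shen [16], Prohl [12] and the survey [9]. Badia and Codina [1] proved finite element bounds, with added stabilization for unstable pairs.

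For (1) itself, the best bounds I know are Theorems 1 and 2 of [5]. They assume $h^2\le C\nu\delta$, $\tau\le\delta$ and $H^2$-regularity of the Stokes problem, and give

$$\max_n\|u_h^n-u^n\|\le C\delta,\qquad \Big(\tau\sum_n\big(\|\nabla(u_h^n-u^n)\|^2+\|p_h^n-p^n\|^2\big)\Big)^{1/2}\le C(h+\delta^{1/2}).$$

The constants grow with the final time. For a special initial value, [5] also gives this pressure order pointwise in time. The Navier–Stokes version, with the same orders, is in [6]. It is asserted in [5] that the pressure cannot converge faster than linearly in $h$, so that elements of degree above one offer no clear advantage.

The loss of accuracy is known to come from a numerical boundary layer [14]. E and Liu [7] expanded this layer for flat boundaries, and in that geometry the exponent 3/4 can be read off from their profile. Prohl [13] studied the decay of the pressure error away from the boundary. Nazarov and Specovius-Neugebauer [11] proved asymptotically precise estimates for the steady, undiscretized Brezzi–Pitkäranta problem [2]. The layer profile used below comes from this literature. The correction $-\nu\operatorname{div}u_h$ is familiar from rotational projection methods [18, 9].

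### What is new

To my knowledge, the following results are new for the fully discrete scheme.

1. The term $\delta^{1/2}$ is replaced by $\delta^{3/4}$, pointwise and uniformly in time, without convexity or elliptic regularity (Theorem 1). The bounds are explicit in $h^2/\delta$ and allow $\delta\ll h^2$. They hold for $\tau\le\theta\delta$ with any $\theta<2$, a range announced without proof in [5, 6].
2. On domains with corners and edges, we identify the leading error term and its norm (Theorem 2). A postprocessed pressure, which requires no further solve, has error $O(\delta|\log\delta|^{1/2})$ plus a spatial error.
3. For $k\ge2$, the order 3/4 is exact throughout the range $h^2\le C\nu\delta$. The logarithm in item 2 is also exact (Theorem 3).
4. The order 3/4 and the leading constant hold for the Navier–Stokes equations (Theorem 4).

In particular, for $k\ge2$ and $\delta\simeq h^2$, the pressure error has exact order $h^{3/2}$ whenever $\partial_{\mathbf n}p\not\equiv0$. So the linear barrier asserted in [5] does not hold.

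We assume more regularity than [5, 6]. In particular we need $p\in H^2$ rather than $H^1$, and one more time derivative, up to $t=0$.

## 2. Statement of the results

The substitution $(t,\tau,\delta,p,g)\mapsto(\nu t,\nu\tau,\nu\delta,p/\nu,g/\nu)$ reduces the problem to $\nu=1$, which we assume from now on. The norms of $L^2(\Omega)$, $H^s(\Omega)$ and $L^2(\partial\Omega)$ are $\|\cdot\|$, $\|\cdot\|_s$ and $\|\cdot\|_{\partial\Omega}$.

Fix $\theta\in[1,2)$, an integer $m$ with $1\le m\le\min(k,l+1)$, and $T\le\infty$. Throughout we assume

$$h\le1,\qquad \delta\le\tfrac14,\qquad \tau\le\theta\delta,$$

$$u\in W^{2,\infty}(0,T;H^{m+1})\cap W^{3,\infty}(0,T;L^2),\qquad p\in W^{2,\infty}(0,T;H^{\max(m,2)}).$$

Constants may depend on $\Omega,k,l,\theta$, the shape regularity and the assumed norms of the solution. They do not depend on $h,\tau,\delta,n$. In Theorems 1 and 2 they do not otherwise depend on $T$. Put

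$$\varepsilon=\delta^{1/2},\qquad \ell=\varepsilon+h,\qquad \kappa=\frac{\ell}{\varepsilon},\qquad \Lambda=|\log\delta|^{1/2},\qquad \mathcal E=\kappa h^m+\kappa^{1/2}\delta^{3/4}.$$

Define the bilinear form

$$\mathcal B(v,r;\chi,\psi)=(\nabla v,\nabla\chi)+(\nabla r,\chi)-(v,\nabla\psi)+\delta(\nabla r,\nabla\psi).$$

The stabilized Stokes projection of [5] is the pair $(U,Z)(t)\in V_h\times Q_h$ satisfying

$$\mathcal B(U-u,Z-p;\chi,\psi)=-\delta(\nabla p,\nabla\psi)\qquad\forall(\chi,\psi)\in V_h\times Q_h.\tag{2}$$

Let $I_h$ be the Scott–Zhang interpolant. We allow two initializations, distinguished by a number $\beta$.

* **Projection start** ($\beta=0$): $(u_h^0,p_h^0)=(U^0,Z^0)$, as recommended in [5].
* **Classical method** ($\beta=1$): $\tau=\delta$, $u_h^0=I_hu^0$ and $p_h^0=0$.

The errors are $w^n=u_h^n-u^n$ and $q^n=p_h^n-p^n$.

**Theorem 1 (upper bounds).** For $0<t_n\le T$,

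$$\|\nabla w^n\|+\varepsilon\|\nabla q^n\|\le C\mathcal E,\tag{3}$$

$$\|q^n\|\le C(\kappa+\beta t_n^{-1/2})\,\mathcal E,\tag{4}$$

$$\tau\sum_{j=1}^n\|q^j\|^2\le C(\kappa^2t_n+\beta)\,\mathcal E^2.\tag{5}$$

Suppose in addition that, for some $s\in(\frac12,1]$, the following holds:

(R) The solution operator of the steady Dirichlet Stokes problem is bounded from $L^2$ to $H^{1+s}\times H^s$.

Then

$$\|w^n\|\le C\mathcal E_0,\qquad \mathcal E_0=\delta+(\kappa h^s+\varepsilon^s)\mathcal E.\tag{6}$$

Property (R) holds with $s=1$ on convex domains, and with some $s>\frac12$ on every Lipschitz polygon [4].

In the range $h^2\le C\delta$ of [5], we have $\mathcal E\simeq h^m+\delta^{3/4}$. Linear elements therefore keep the error $O(h)$ with time steps $h^{4/3}$ instead of $h^2$. For an example outside that range, take $m=2$ and $\delta=h^{5/2}$ on a convex domain. At positive times, the errors in the velocity, its gradient and the pressure are then $O(h^{5/2})$, $O(h^{7/4})$ and $O(h^{3/2})$.

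Let $y(x)=\operatorname{dist}(x,\partial\Omega)$. The unit vector field $\mathbf n=-\nabla y$ is defined almost everywhere and extends the outer normal. Fix $\rho\ge1$; constants may now also depend on $\rho$.

**Theorem 2 (leading term).** Assume $h\le\rho\varepsilon$ and $\nabla p\in W^{2,\infty}(0,T;L^\infty)$. Put $k_*=\min(k,l)$ and

$$B=-\varepsilon(\mathbf n\cdot\nabla p)e^{-y/\varepsilon},\qquad \mathcal R=\delta\Lambda+h^m+\delta^{3/4}(h/\varepsilon)^{k_*},\qquad \mathcal R_n=(1+\beta/t_n)\mathcal R .$$

Then

$$\|q^n-B^n\|+\|\nabla w^n-B^n\,\mathbf n\otimes\mathbf n\|\le C\mathcal R_n.\tag{7}$$

Each of $\|q^n\|$ and $\|\nabla w^n\|$ equals

$$2^{-1/2}\,\delta^{3/4}\,\|\partial_{\mathbf n}p^n\|_{\partial\Omega}+O(\mathcal R_n).\tag{8}$$

Moreover,

$$\|(p_h^n-\operatorname{div}u_h^n)-p^n\|+\|\operatorname{curl}w^n\|\le C\mathcal R_n.\tag{9}$$

If $m\ge2$, then $\mathcal R=o(\delta^{3/4})$ as $\delta\to0$ and $h^2/\delta\to0$. If $m\ge2$ and $h\le\delta^{1/2+1/(4k_*)}$, then $\mathcal R\le C\delta\Lambda$. For general viscosity, the leading pressure error is $2^{-1/2}(\nu\delta)^{3/4}\|\partial_{\mathbf n}p\|_{\partial\Omega}$ and the postprocessed pressure is $p_h^n-\nu\operatorname{div}u_h^n$.

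**Theorem 3 (lower bounds).** Let $m\ge2$ and $h\le\rho\varepsilon$, and let $t_n=t_*>0$ be a fixed time. In each of the following cases there is $c>0$ such that the conclusion holds for all sufficiently small $\delta$.

(a) If $\partial_{\mathbf n}p(t_*)\not\equiv0$ on $\partial\Omega$, then $\|q^n\|\ge c\delta^{3/4}$ and $\|\nabla w^n\|\ge c\delta^{3/4}$.

(b) Assume the hypotheses of Theorem 2 and $h\le\delta^{1/2+1/(4k_*)}$. Let $\Omega$ be a convex polygon, let $p(t_*)\in C^2(\overline\Omega)$, and suppose $\nabla p(t_*)\ne0$ at some corner. Then each of the two terms on the left of (9) is at least $c\,\delta|\log\delta|^{1/2}$.

For the Navier–Stokes equations, add $u\cdot\nabla u$ to the momentum equation. As in [6], treat convection explicitly: add $(\mathcal N(u_h^{n-1},u_h^{n-1}),\chi)$ to the left side of the first equation of (1), where

$$\mathcal N(v,w)=v\cdot\nabla w+\tfrac12(\operatorname{div}v)w .$$

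**Theorem 4 (Navier–Stokes).** Assume the hypotheses of Theorem 2, with $T<\infty$, $\tau=\delta$ and $u\in L^\infty(0,T;W^{1,\infty})$. For sufficiently small $\delta$, the bounds (3) and (5) hold, and (7)–(9) hold with $\mathcal R_n$ replaced by $t_n^{-1}|\log\delta|\,\mathcal R$. The constants may depend on $T$.

## 3. Standard tools

The operator $I_h$ is linear on $H^1$ and preserves zero boundary values. On an element $K$ with patch $\hat K$ it satisfies [15]

$$\|v-I_hv\|_{L^2(K)}+h_K\|\nabla(v-I_hv)\|_{L^2(K)}\le Ch_K^i|v|_{H^i(\hat K)}\tag{10}$$

for $1\le i\le\text{degree}+1$. The corresponding global bounds extend to real $i$ by interpolation. The second equation of (1) and equation (2) also hold for constant $\psi$, so pressure test functions need not have mean zero.

For $\psi\in H^1$, $\chi\in H^1_0$ and $0<b\le2$, we use the trace, strip and Hardy inequalities on Lipschitz domains:

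$$\|\psi\|_{\partial\Omega}\le Cb^{-1/2}(\|\psi\|+b\|\nabla\psi\|),\qquad \|\psi\|_{L^2(\{y<b\})}\le Cb^{1/2}\|\psi\|_1,\qquad\|\chi/y\|\le C\|\nabla\chi\|.\tag{11}$$

Since $p\in H^2$, Green's formula gives

$$|(\nabla p,\nabla\psi)|\le C(\|\psi\|+\|\psi\|_{\partial\Omega}).\tag{12}$$

Bogovskii's operator is a right inverse of the divergence. It is bounded from $L_0^2$ to $H_0^1$ and from $H_0^1\cap L_0^2$ to $H^2_0$ [8, §III.3].

Given $r\in H^1\cap L^2_0$, let $v$ be its image under this operator. Then $\|r\|^2=-(\nabla r,v-I_hv)-(\nabla r,I_hv)$. This gives the well-known inequality (compare [5, Lemma 1])

$$\|r\|\le Ch\|\nabla r\|+C\sup_{\chi\in V_h}\frac{(\nabla r,\chi)}{\|\nabla\chi\|}.\tag{13}$$

## 4. The stabilized Stokes projection

Define

$$|||v,r|||=\|\nabla v\|+\kappa^{-1}\|r\|+\varepsilon\|\nabla r\|,$$

$$\mathcal I(v,r)=\|\nabla(v-I_hv)\|+\varepsilon^{-1}\|v-I_hv\|+\|r-I_hr\|+\varepsilon\|\nabla(r-I_hr)\|.$$

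**Lemma 5.** Fix a time. Suppose that $(W,P)\in (H_0^1)^d\times H^1$ and $\mathcal D\ge0$ satisfy

$$|\mathcal B(W,P;\chi,\psi)+\delta(\nabla p,\nabla\psi)|\le\mathcal D\,|||\chi,\psi|||\qquad\forall(\chi,\psi)\in V_h\times Q_h.$$

Then

$$|||U-u-W,\,Z-p-P|||\le C\Big(\mathcal D+\kappa h^m+\varepsilon h+\mathcal I(W,P)+\Big|\int_\Omega P\Big|\Big).$$

*Proof.* Let $(v,r)\in V_h\times Q_h$. Let $F$ be the supremum of $\mathcal B(v,r;\chi,\psi)/|||\chi,\psi|||$ over $V_h\times Q_h$, and put $X^2=\|\nabla v\|^2+\delta\|\nabla r\|^2$.

Taking $\psi=0$ and using (13) gives $\|r\|\le C(\kappa X+F)$. Hence $|||v,r|||\le C(X+F)$. Also $X^2=\mathcal B(v,r;v,r)\le F\,|||v,r|||$. Together these give $|||v,r|||\le CF$.

Apply this to $v=U-I_h(u+W)$ and $r=Z-I_h(p+P)+c_1$, where $c_1$ is the mean of $I_h(p+P)$. For $\tilde v\in (H_0^1)^d$ and $\tilde r\in H^1$,

$$|\mathcal B(\tilde v,\tilde r;\chi,\psi)|\le C\big(\|\nabla\tilde v\|+\varepsilon^{-1}\|\tilde v\|+\|\tilde r\|+\varepsilon\|\nabla\tilde r\|\big)\,|||\chi,\psi|||.$$

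So (2) gives $F\le\mathcal D+C\,\mathcal I(u+W,p+P)$. Since $p$ has mean zero, $|c_1|\le C\,\mathcal I(u+W,p+P)+C|\int_\Omega P|$. Finally, (10) gives $\mathcal I(u,p)\le C(\kappa h^m+\varepsilon h)$. The triangle inequality completes the proof. ∎

**Lemma 6.** For $i=0,1,2$,

$$|||\partial_t^i(U-u),\partial_t^i(Z-p)|||\le C\mathcal E .$$

Under (R), also $\|\partial_t^i(U-u)\|\le C\mathcal E_0$.

*Proof.* The projection commutes with $\partial_t$, so it suffices to treat $i=0$. By (12), and by (11) with $b=\ell=\kappa\varepsilon$,

$$\delta|(\nabla p,\nabla\psi)|\le C\delta\ell^{-1/2}(\|\psi\|+\ell\|\nabla\psi\|)=C\kappa^{1/2}\varepsilon^{3/2}\,|||0,\psi|||.$$

This step is the source of the gain over order 1/2. Apply Lemma 5 with $W=0$ and $P=0$, and note that $\varepsilon h\le\varepsilon\ell^{1/2}=\kappa^{1/2}\varepsilon^{3/2}$. This proves the first bound.

For the second, put $v=U-u$ and $r=Z-p$. We may assume $v\neq0$. Let $(\Phi,\pi)$ solve the Stokes problem with right side $v/\|v\|$, so that $\|\Phi\|_{1+s}+\|\pi\|_s\le C$.

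Extend $\pi$ to $H^s(\mathbb R^d)$ and mollify at scale $\ell$ to obtain $\pi_\ell$. Then

$$\|\pi-\pi_\ell\|\le C\ell^s,\qquad \|\pi_\ell\|_1\le C\ell^{s-1},\qquad \|\pi_\ell\|_{\partial\Omega}\le C\|\pi_\ell\|_s\le C .$$

Put $\pi_h=I_h\pi_\ell$. By (10) and (11), $\|\pi_h-\pi_\ell\|_{\partial\Omega}\le Ch^{1/2}\ell^{s-1}\le C$. Hence

$$\|\pi-\pi_h\|\le C\ell^s,\qquad\|\nabla\pi_h\|\le C\ell^{s-1},\qquad\|\pi_h\|+\|\pi_h\|_{\partial\Omega}\le C.$$

We have $\|v\|=(\nabla v,\nabla\Phi)-(\operatorname{div}v,\pi)$. Using (2) and $(\nabla r,\Phi)=0$, this becomes

$$\|v\|=(\nabla v,\nabla(\Phi-I_h\Phi))+(\nabla r,\Phi-I_h\Phi)-(\operatorname{div}v,\pi-\pi_h)+\delta(\nabla r,\nabla\pi_h)+\delta(\nabla p,\nabla\pi_h).$$

The first four terms are bounded by $C(h^s+h^{1+s}/\varepsilon+\ell^s+\varepsilon\ell^{s-1})\mathcal E\le C\mathcal E_0$. The last is at most $C\delta$ by (12). ∎

## 5. Time stepping and proof of Theorem 1

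After the pressure is eliminated, the scheme becomes a forward Euler iteration for a self-adjoint operator in a modified inner product.

Let $\Pi$ be the $L^2$-orthogonal projection onto $\nabla Q_h$. The second equation of (1) says that $\Pi u_h^n=\delta\nabla p_h^n$. Likewise $\Pi U=\delta\nabla Z$. On $V_h$ define two inner products,

$$(v,\chi)_M=(v,\chi)+\tau(\nabla v,\nabla\chi),\qquad (v,\chi)_A=(\nabla v,\nabla\chi)+\delta^{-1}(\Pi v,\Pi\chi).$$

Define operators $L$ and $S$ on $V_h$ by $(Lv,\chi)_M=(v,\chi)_A$ and $S=I-\tau L$.

The operator $L$ is $M$-self-adjoint, and $\|v\|_A=\|L^{1/2}v\|_M$. We have $\|v\|_M\le C\|\nabla v\|\le C\|v\|_A$ and $\tau\|v\|_A^2\le\theta\|v\|_M^2$. So the spectrum of $L$ lies in $[\lambda_0,\theta/\tau]$, where $\lambda_0>0$ depends only on $\Omega$.

Since $\theta<2$, there is $c>0$ with $|1-x|\le e^{-cx}$ on $[0,\theta]$. Also $x\sum_{j\ge0}(1-x)^{2j}=1/(2-x)$ for $0<x\le\theta$. The spectral theorem therefore gives, with a smaller $c$,

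$$\|L^\alpha S^{j-1}v\|_M\le Ct_j^{-\alpha}e^{-ct_j}\|v\|_M\qquad(\alpha=0,\tfrac12,1;\ j\ge1),\tag{14}$$

$$\tau\sum_{j\ge1}\|LS^{j-1}v\|_M^2\le C\|v\|_A^2.\tag{15}$$

If $(v,r)\in V_h\times Q_h$ satisfies $\Pi v=\delta\nabla r$, then

$$\|v\|_A^2=\|\nabla v\|^2+\delta\|\nabla r\|^2,\qquad(\nabla v,\nabla\chi)+(\nabla r,\chi)=(Lv,\chi)_M\quad\forall\chi\in V_h.\tag{16}$$

For such a pair, (13) gives

$$\|r\|\le C(\kappa\|v\|_A+\|Lv\|_M).\tag{17}$$

Put $e^n=u_h^n-U^n$ and $r^n=p_h^n-Z^n$. Then $\Pi e^n=\delta\nabla r^n$ for $n\ge1$. Define

$$\mu=\delta+\varepsilon\mathcal E+\max_{0\le i\le2}\|\partial_t^i(U-u)\|_{L^\infty(0,T;L^2)}.$$

By Lemma 6, $\mu\le C\mathcal E$. Under (R), also $\mu\le C\mathcal E_0$.

**Lemma 7.** For $n\ge1$,

$$\|e^n\|\le C\mu,\qquad \|e^n\|_A\le C\min\{\mathcal E,\ (1+\beta t_n^{-1/2})\mu\},$$

$$\|Le^n\|_M\le C\min\{(1+\beta t_n^{-1/2})\mathcal E,\ (1+\beta t_n^{-1})\mu\},\qquad\tau\sum_{j=1}^n\|Le^j\|_M^2\le C(t_n+\beta)\mathcal E^2 .$$

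*Proof.* Subtracting (2) from (1) gives

$$(De^n,\chi)+(\nabla e^n,\nabla\chi)+(\nabla r^{n-1},\chi)=(f^n,\chi),$$

where

$$f^n=(u_t^n-Du^n)+D(u-U)^n+\tau\nabla DZ^n .$$

For $n\ge2$, the left side equals $(De^n,\chi)_M+(e^{n-1},\chi)_A$. Define $\hat f^n,\eta\in V_h$ by

$$(\hat f^n,\chi)_M=(f^n,\chi),\qquad (\eta,\chi)_M=(e^0-\tau\nabla r^0,\chi).$$

Then $e^1=\eta+\tau\hat f^1$, and $e^n=Se^{n-1}+\tau\hat f^n$ for $n\ge2$. Thus

$$e^n=S^{n-1}\eta+\tilde e^n,\qquad\tilde e^n=\tau\sum_{j=1}^nS^{n-j}\hat f^j.\tag{18}$$

*The forcing term.* Lemma 6 gives $\tau\|\nabla\partial_t^iZ\|\le C(\delta+\varepsilon\mathcal E)$ for $i\le2$. By Taylor's formula, $\|f^n\|\le C\mu$ for $n\ge1$ and $\|Df^n\|\le C\mu$ for $n\ge2$. The same bounds hold for $\hat f^n$ and $D\hat f^n$ in the $M$-norm. Since $\tau L=I-S$, summation by parts gives

$$L\tilde e^n=\hat f^n-S^n\hat f^1-\tau\sum_{j=2}^nS^{n-j+1}D\hat f^j .$$

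By (14) with $\alpha=0$ and the lower bound on the spectrum,

$$\|\tilde e^n\|_M+\|\tilde e^n\|_A\le C\|L\tilde e^n\|_M\le C\mu .$$

If $\beta=0$, then $\eta=0$ and the lemma is proved.

*The initial term for $\beta=1$.* By (14) and (15), it suffices to show that

$$\|\eta\|_M\le C\mu\qquad\text{and}\qquad\|\eta\|_A\le C\mathcal E .$$

Here $\tau=\delta$ and $r^0=-Z^0$. Put $\xi=e^0+\delta\nabla Z^0$. Since $h^{m+1}\le\varepsilon\mathcal E$, we have $\|\eta\|_M\le\|\xi\|\le C\mu$.

For the second bound, observe that $\eta$ minimizes

$$J(v)=\|v-\xi\|^2+\delta\|\nabla v\|^2$$

over $V_h$. Because $\Pi U^0=\delta\nabla Z^0$ and $\Pi u^0=0$, we have $\Pi\xi=\Pi(I_hu^0-u^0)$. Hence

$$\delta\|\eta\|_A^2=\delta\|\nabla\eta\|^2+\|\Pi\eta\|^2\le2J(\eta)+C\delta\mathcal E^2 .$$

Let $G=I_h\big(\min(1,y/\ell)\nabla p^0\big)\in V_h$. By (10) and (11), $\|G-\nabla p^0\|\le C\ell^{1/2}$ and $\|\nabla G\|\le C\ell^{-1/2}$. Using Lemma 6 and $\delta^2/\ell\le\delta\ell\le\mathcal E^2$, we obtain

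$$\begin{aligned}J(\eta)\le J(e^0+\delta G)&=\delta^2\|G-\nabla Z^0\|^2+\delta\|\nabla e^0+\delta\nabla G\|^2\\&\le C\delta(\delta\ell+\mathcal E^2+\delta^2/\ell)\le C\delta\mathcal E^2 .\qquad∎\end{aligned}$$

**Proof of Theorem 1.** Write $w^n=(U-u)^n+e^n$ and $q^n=(Z-p)^n+r^n$. Lemma 6 bounds the first summands. Lemma 7, together with (16) and (17), bounds the second summands. This gives (3)–(6). ∎

## 6. The boundary layer and proof of Theorem 2

In this section $h\le\rho\varepsilon$, so $\kappa\le C$ and $\ell\le C\varepsilon$.

**Step 1: a cutoff near corners and edges.** Fix a triangulation of $\partial\Omega$ into closed $(d-1)$-simplices $F_i$, independent of the mesh. Let $\Sigma$ be the union of their relative boundaries, and put $\sigma=\operatorname{dist}(\cdot,\Sigma)$. For all $b>0$,

$$|\{x\in\Omega:y<b\}|\le Cb,\qquad|\{x\in\Omega:\sigma<b\}|\le Cb^2.\tag{19}$$

There is $c_0\in(0,1]$ such that

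$$\operatorname{dist}(x,F_i)+\operatorname{dist}(x,F_j)\ge2c_0\sigma(x)\qquad(x\in\Omega,\ i\ne j).$$

For disjoint simplices this follows from compactness. Otherwise $\emptyset\neq F_i\cap F_j\subset\Sigma$, and we use Hoffman's bound [10]: the distance to the nonempty intersection of two convex polytopes is at most a constant times the sum of the distances to them.

Each point of the open set $\mathcal O=\{x\in\Omega:y<c_0\sigma\}$ therefore has exactly one nearest simplex $F_i$. Its nearest boundary point lies in the relative interior of $F_i$. So on $\mathcal O$ the function $y$ is locally affine, and $\mathbf n$ is locally constant and equal to the outer normal of $F_i$. Define

$$\omega=\min\Big\{1,\Big(2-\frac{4(y+3\ell)}{c_0\sigma}\Big)_+\Big\}.$$

On the support of $\omega$ we have $c_0\sigma\ge2y+6\ell$. The cutoff has three properties.

* Every element patch that meets $\{\omega>0\}$ has its interior in $\mathcal O$. Indeed, patches have diameter at most $3h$, and $y,\sigma$ are 1-Lipschitz.
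* We have $|\nabla\omega|\le C/\sigma$, and $\omega=0$ where $\sigma<\varepsilon$. Hence $\|\nabla\omega\|\le C\Lambda$ by (19).
* Where $\omega<1$, we have $y>c_0\sigma/4-3\ell$. In particular, $\omega=1$ on $\partial\Omega$ outside a set of surface measure at most $C\varepsilon$.

Put $a=\omega\,\mathbf n\cdot\nabla p$. Then $a$ and $a\mathbf n$ belong to $H^1$, and $\mathbf n$ may be treated as constant when they are differentiated. The properties above give

$$\|a\|_{L^\infty}\le C,\qquad\|\nabla a\|\le C\Lambda,\qquad\|a-\partial_{\mathbf n}p\|_{\partial\Omega}\le C\varepsilon^{1/2}.\tag{20}$$

**Step 2: the corrector and its residual.** Let $E=e^{-y/\varepsilon}$. Then $\nabla E=\varepsilon^{-1}E\mathbf n$ and $E\le\varepsilon/y$. By (19), $\|E\|^2\le\int_\Omega E\le C\varepsilon$. Define

$$P=-\varepsilon aE,\qquad W=\delta(1-E)a\mathbf n\in (H_0^1)^d.$$

Then $|\int_\Omega P|+\|W\|\le C\delta$, and

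$$\nabla P=-aE\mathbf n-\varepsilon E\nabla a,\qquad\nabla W=P\,\mathbf n\otimes\mathbf n+\delta(1-E)\,\mathbf n\otimes\nabla a.\tag{21}$$

Let $\chi\in (H_0^1)^d$. Integration by parts gives $(P\,\mathbf n\otimes\mathbf n,\nabla\chi)=-((\mathbf n\otimes\mathbf n)\nabla P,\chi)$. The normal part of $\nabla P$ thus cancels in the momentum residual:

$$(\nabla W,\nabla\chi)+(\nabla P,\chi)=\delta\big((1-E)\mathbf n\otimes\nabla a,\nabla\chi\big)-\varepsilon\big((I-\mathbf n\otimes\mathbf n)\nabla a,E\chi\big).$$

Hardy's inequality gives $\|E\chi\|\le C\varepsilon\|\nabla\chi\|$. So this residual is at most $C\delta\Lambda\|\nabla\chi\|$ in absolute value.

Next, (21) gives $-W+\delta\nabla P+\delta\nabla p=\delta(\nabla p-a\mathbf n)-\delta\varepsilon E\nabla a$. For $\psi\in H^1$, therefore,

$$\begin{aligned}(-W+\delta\nabla P+\delta\nabla p,\nabla\psi)={}&-\delta(\Delta p-\mathbf n\cdot\nabla a,\psi)+\delta\int_{\partial\Omega}(\partial_{\mathbf n}p-a)\psi\\&-\delta\varepsilon(E\nabla a,\nabla\psi).\end{aligned}$$

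By (20), and by (11) with $b=\varepsilon$, this is at most $C\delta\Lambda(\|\psi\|+\varepsilon\|\nabla\psi\|)$ in absolute value. Thus Lemma 5 applies with $\mathcal D=C\delta\Lambda$.

**Step 3: interpolation of the corrector.** Consider a patch $\hat K$ that meets $\{\omega>0\}$; the corrector vanishes on all other patches. On $\hat K$, the function $y$ is affine and $\mathbf n$ is constant.

Write $aE=(a-\bar a)E+\bar aE$, where $\bar a$ is the mean of $a$ on $\hat K$. Poincaré's inequality, $h\le\rho\varepsilon$ and $|\bar a|\le C$ give

$$|(a-\bar a)E|_{H^1(\hat K)}\le C\|\nabla a\|_{L^2(\hat K)},\qquad|\bar aE|_{H^{k_*+1}(\hat K)}\le C\varepsilon^{-k_*-1}\|E\|_{L^2(\hat K)}.$$

Apply (10) to the two parts and sum over the elements. For $\varphi=aE$ and for $\varphi=aE\mathbf n$, we obtain

$$\varepsilon^{-1}\|\varphi-I_h\varphi\|+\|\nabla(\varphi-I_h\varphi)\|\le C\big(\Lambda+\varepsilon^{-1/2}(h/\varepsilon)^{k_*}\big).$$

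For $\varphi=a\mathbf n$, the left side is at most $C\Lambda$ by (10) with $i=1$. Hence $\mathcal I(W,P)\le C\mathcal R$, and Lemma 5 yields

$$\|\nabla(U-u-W)\|+\|Z-p-P\|\le C\mathcal R.\tag{22}$$

**Step 4: return to the evolution problem.** From (22) and $\|W\|\le C\delta$ we get $\|U-u\|\le C\mathcal R$. The same argument applies to the first two time derivatives, so $\mu\le C\mathcal R$. Lemma 7 and (17) then give $\|\nabla e^n\|+\|r^n\|\le C\mathcal R_n$. With (21) and (22), this proves (7) with $P$ in place of $B$.

On $\{\omega<1\}$ we have $E\le Ce^{-c_0\sigma/(4\varepsilon)}$. By (19),

$$\|P-B\|^2\le C\delta\int_{\{\omega<1\}}E^2\le C\delta^2 .$$

This proves (7). The matrix $\mathbf n\otimes\mathbf n$ is symmetric with trace one. Taking the trace and the antisymmetric part in (7) therefore proves (9).

For (8), apply the divergence theorem to $a^2E^2\mathbf n$. Its divergence is $2\varepsilon^{-1}a^2E^2+2aE^2\,\mathbf n\cdot\nabla a$, so

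$$\|P\|^2=\tfrac12\varepsilon^3\|a\|_{\partial\Omega}^2+\delta(P,E\,\mathbf n\cdot\nabla a).$$

The last term is at most $C\delta\Lambda\|P\|$ in absolute value. Factoring the difference of squares gives

$$\big|\,\|P\|-2^{-1/2}\varepsilon^{3/2}\|a\|_{\partial\Omega}\big|\le C\delta\Lambda .$$

Now (8) follows from (7), the last bound in (20), and $|\mathbf n\otimes\mathbf n|=1$. ∎

## 7. Proof of Theorem 3

Drop the index $n$ and put $F=q-\operatorname{div}w$. Constants may depend on $t_*$. Since $m\ge2$ and $h\le\rho\varepsilon$, Theorem 1 and Lemma 7 give

$$\|\nabla w\|+\|q\|+\varepsilon\|\nabla q\|+\|Le\|_M\le C\varepsilon^{3/2}.\tag{23}$$

The second equation of (1) gives

$$(\operatorname{div}w,I_h\psi)+\delta(\nabla q+\nabla p,\nabla I_h\psi)=0\qquad\forall\psi\in H^1.\tag{24}$$

On $(H_0^1)^d$ we have $(\nabla w,\nabla\chi)=(\operatorname{div}w,\operatorname{div}\chi)+(\operatorname{curl}w,\operatorname{curl}\chi)$. So (2) and (16) give

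$$(F,\operatorname{div}\chi_h)=(\operatorname{curl}w,\operatorname{curl}\chi_h)-(Le,\chi_h)_M\qquad\forall\chi_h\in V_h.\tag{25}$$

**Part (a).** Choose a smooth function $\phi$, compactly supported inside a flat face of $\partial\Omega$, with $\int_{\partial\Omega}\phi\,\partial_{\mathbf n}p=1$. Use orthonormal coordinates $(x',x_d)$ in which this face lies in $\{x_d=0\}$ and $\mathbf e_d$ points into $\Omega$.

Choose a smooth function $\zeta$ on $[0,\infty)$ that equals 1 near 0, vanishes on $[1,\infty)$, and has $\int_0^1\zeta=0$. Let $b=N\varepsilon$, where $N\ge1$ will be fixed below. For small $b$, define on $\operatorname{supp}\phi\times(0,b)\subset\Omega$

$$\psi=\phi(x')\zeta(x_d/b),\qquad\chi=\mathbf e_d\,\phi(x')\int_0^{x_d}\zeta(z/b)\,dz,$$

and extend both by zero. Then $\chi\in(H_0^1)^d$, $\operatorname{div}\chi=\psi$, and $\partial_{\mathbf n}\psi=0$ on $\partial\Omega$. For $i=0,1,2$, with constants independent of $N$,

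$$\|\psi\|_i\le Cb^{1/2-i},\qquad\|\chi\|_i\le Cb^{3/2-i},\qquad\|\operatorname{curl}\chi\|\le Cb^{3/2}.$$

By (10) and (11), the norms of $\psi-I_h\psi$ in $L^2(\Omega)$, $H^1(\Omega)$ and $L^2(\partial\Omega)$ are at most $Cb^{-3/2}$ times $h^2$, $h$ and $h^{3/2}$, respectively. By (23) and (12), replacing $I_h\psi$ by $\psi$ in (24) therefore causes an error $O(\delta N^{-3/2})$. Moreover,

$$(\nabla q,\nabla\psi)=-(q,\Delta\psi)=O(N^{-3/2}),\qquad(\nabla p,\nabla\psi)=1-(\Delta p,\psi)=1+O(b^{1/2}).$$

Hence

$$(\operatorname{div}w,\psi)=-\delta\big(1+O(N^{-3/2}+b^{1/2})\big).$$

Now take $\chi_h=I_h\chi$ in (25). We have $\|\nabla(\chi-I_h\chi)\|\le Chb^{-1/2}$ and $\|I_h\chi\|_M\le Cb^{3/2}$. So (23) gives

$$|(F,\psi)|\le C\varepsilon^{3/2}(hb^{-1/2}+b^{3/2})\le C\delta(N^{-1/2}+\varepsilon N^{3/2}).$$

Fix $N$ large, and then take $\delta$ small. Both $|(\operatorname{div}w,\psi)|$ and $|(q,\psi)|$ are then at least $\delta/2$. Since $\|\psi\|\le C(N\varepsilon)^{1/2}$, part (a) follows.

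**Part (b).** Identify $\mathbb R^2$ with $\mathbb C$ and place the corner at 0. After a rotation, $\Omega$ lies in a sector $\{|\arg z|<\alpha\}$ with $0<\alpha<\pi/2$, and coincides with that sector near 0. Put

$$\gamma=(\partial_1p+\mathrm i\,\partial_2p)(0)\ne0,\qquad b=\varepsilon^{1/2},\qquad H=H_1+\mathrm iH_2=-\frac1{\gamma(z+b)} .$$

On $\Omega$ we have $|z+b|\ge(|z|+b)/\sqrt2$. Direct integration gives

$$\|H\|\le C\Lambda,\qquad\|H\|_1\le Cb^{-1},\qquad\|H\|_2\le Cb^{-2},\qquad\|H\|_{L^1}+\|H\|_{L^2(\{y<b\})}\le C.$$

Use (24) with $\psi=H_1$. By (23) and (10),

$$|(\operatorname{div}w,H_1)+\delta(\nabla p,\nabla H_1)|\le C\big(\varepsilon^{3/2}hb^{-1}+\delta\varepsilon^{1/2}b^{-1}+\delta hb^{-2}\big)\le C\delta .$$

Since $\nabla p$ is Lipschitz,

$$(\nabla p,\nabla H_1)=\operatorname{Re}\int_\Omega(\partial_1p+\mathrm i\,\partial_2p)H'=\operatorname{Re}\int_\Omega(z+b)^{-2}+O(1).$$

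The region $|z|<b$ contributes $O(1)$ to the last integral. Outside it, $(z+b)^{-2}=z^{-2}+O(b|z|^{-3})$. Polar coordinates then give

$$(\nabla p,\nabla H_1)=\sin(2\alpha)\log(1/b)+O(1).$$

The Cauchy–Riemann equations and $w|_{\partial\Omega}=0$ imply $(\operatorname{div}w,H_1)=-(\operatorname{curl}w,H_2)$. Since $\log(1/b)=\Lambda^2/4$, we conclude that

$$(\operatorname{curl}w,H_2)=\tfrac14\sin(2\alpha)\,\delta\Lambda^2+O(\delta).\tag{26}$$

This proves $\|\operatorname{curl}w\|\ge c\delta\Lambda$ for small $\delta$.

To treat $F$, put $\tilde H=\min(1,y/b)(H_2-c_2)$, with the constant $c_2=O(1)$ chosen so that $\tilde H$ has mean zero. Then $\tilde H\in H_0^1$, $\|\tilde H-H_2\|\le C$ and $\|\tilde H\|_1\le C/b$.

Bogovskii's operator, followed by a rotation of the vector field through a right angle, gives $\chi\in(H_0^2)^2$ with

$$\operatorname{curl}\chi=\tilde H,\qquad\|\chi\|_1\le C\Lambda,\qquad\|\chi\|_2\le C/b .$$

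So $\chi_h=I_h\chi$ satisfies $\|\nabla\chi_h\|\le C\Lambda$ and $\|\operatorname{curl}\chi_h-H_2\|\le C$.

By (9) and the condition on $h$, we have $\|\operatorname{curl}w\|\le C\delta\Lambda$. Convexity gives (R) with $s=1$, so Lemma 7 gives $\|Le\|_M\le C\mathcal E_0\le C\delta$. Inserting these bounds and (26) into (25) yields

$$(F,\operatorname{div}\chi_h)=\tfrac14\sin(2\alpha)\,\delta\Lambda^2+O(\delta\Lambda).$$

Hence $\|F\|\ge c\delta\Lambda$ for small $\delta$. ∎

## 8. Proof of Theorem 4

The pair $(u,p)$ solves the Stokes equations with right side $g-u\cdot\nabla u$. Let $(\bar u^n,\bar p^n)$ solve the linear scheme (1) with that right side and the same initial values. Theorems 1 and 2 apply to it. Put

$$\bar w^n=\bar u^n-u^n,\qquad v^n=u_h^n-\bar u^n,\qquad \pi^n=p_h^n-\bar p^n .$$

Then $v^0=0$, $\pi^0=0$ and $\Pi v^n=\delta\nabla\pi^n$. As in (18),

$$v^n=\tau\sum_{j=1}^nS^{n-j}G^j,\qquad(G^j,\chi)_M=\big(\mathcal N(u^j,u^j)-\mathcal N(u_h^{j-1},u_h^{j-1}),\chi\big).\tag{27}$$

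The no-slip condition gives $|u|\le Cy$. For $\chi\in V_h$ we also have

$$\|\chi\|_{L^3}\le C\|\chi\|^{1/2}\|\nabla\chi\|^{1/2}\le C\tau^{-1/4}\|\chi\|_M .$$

Expand $\mathcal N$ about $u^{j-1}$, and write $w=\bar w^{j-1}+v^{j-1}$. Hölder's inequality and the embedding $H^1\subset L^6$ give

$$\|G^j\|_M\le C\big(\tau+\|w\|+\|y\nabla w\|+\tau^{-1/4}\|\nabla w\|^2\big).$$

We first bound the contribution of $\bar w^{j-1}$. Theorem 1 and the choice of initial values give $\|\nabla\bar w^{j-1}\|\le C\mathcal E$. By (21) and $yE\le\varepsilon$, we have $\|W\|+\|y\nabla W\|\le C\delta\Lambda$. So (22), Lemma 7 and $\mu\le C\mathcal R$ give

$$\|\bar w^{j-1}\|+\|y\nabla\bar w^{j-1}\|\le Ct_j^{-1/2}\mathcal R .$$

For $j=1$, this follows from (22) if $\beta=0$ and from (10) if $\beta=1$. Finally, $h\le\rho\varepsilon$ implies $\tau+\tau^{-1/4}\mathcal E^2\le C\mathcal R\le C\mathcal E\le C\varepsilon$.

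Suppose inductively that $\|\nabla v^i\|\le\tau^{1/4}$ for all $i<n$. Then, for $j\le n$,

$$\|G^j\|_M\le C\big(\min\{\mathcal E,t_j^{-1/2}\mathcal R\}+\|v^{j-1}\|_A\big).\tag{28}$$

Use (14) with $\alpha=\frac12$ and the bound $\tau\sum_{j\le n}t_{n-j+1}^{-1/2}t_j^{-1/2}\le C$. We obtain

$$\|v^n\|_A\le C\mathcal R+C\tau\sum_{i<n}t_{n-i}^{-1/2}\|v^i\|_A,$$

and the same inequality at all earlier indices.

Multiply by $e^{-\lambda t_n}$, and note that $\tau\sum_{i\ge1}t_i^{-1/2}e^{-\lambda t_i}\le C\lambda^{-1/2}$. For a large fixed $\lambda$, the sum is absorbed into $\max_{i\le n}e^{-\lambda t_i}\|v^i\|_A$. Hence

$$\|v^n\|_A\le C\mathcal R,\tag{29}$$

with $C$ depending on $T$ but not on $n$. Since $\mathcal R\le C\tau^{1/2}$, the induction closes for small $\tau$.

Now (28) gives $\|G^j\|_M\le C\min\{\mathcal E,t_j^{-1/2}\mathcal R\}$. By (17), (27) and (14),

$$\|\pi^n\|\le C\|Lv^n\|_M\le C\mathcal R\,\tau\sum_{j=1}^nt_{n-j+1}^{-1}t_j^{-1/2}\le Ct_n^{-1/2}|\log\delta|\,\mathcal R.\tag{30}$$

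Since $\tau=\delta$, each eigenvalue $x$ of $\tau L$ lies in $(0,1]$, and so $\sum_{i\ge0}x|1-x|^i=1$. Young's convolution inequality, applied to each eigencomponent of (27), gives

$$\tau\sum_{j=1}^n\|\pi^j\|^2\le C\tau\sum_{j=1}^n\|Lv^j\|_M^2\le C\tau\sum_{j=1}^n\|G^j\|_M^2\le Ct_n\mathcal E^2.\tag{31}$$

Combining (29)–(31) and (16) with Theorems 1 and 2 for $(\bar u^n,\bar p^n)$ proves the theorem. ∎
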